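\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\SF}{\mathfrak{SF}}
\newcommand{\RF}{\mathfrak{RF}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal A}
\newcommand{\UK}{{\mathcal U}_K}
\newcommand{\PK}{{\mathcal P}_K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The homotopy type and the homeomorphism type of the space of unbounded Fredholm operators in the Wahl topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the space of selfadjoint Fredholm operators on a separable infinite-dimensional Hilbert space $H$, endowed with the Wahl topology, is homeomorphic to $\varinjlim\,(U(n)\times H)$. We prove the analogous results for operators that are not selfadjoint and for coefficients in any unital $C^*$-algebra. On every countably generated Hilbert $C^*$-module the identity from the gap topology to the Wahl topology is a homotopy equivalence with an explicit inverse. The Wahl topology represents $K$-theory whenever the parameter space is paracompact or the coefficient algebra is $\sigma$-unital. An example shows that these two hypotheses cannot both be dropped.
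\end{abstract}

\section*{Introduction}

By the theorem of Atiyah and J\"anich, homotopy classes of norm continuous families of bounded Fredholm operators over a compact space $B$ form the group $K^0(B)$ \cite{a}\cite{ja}. Atiyah and Singer obtained $K^1(B)$ in the same way from one component of the selfadjoint Fredholm operators \cite{as}.

For unbounded operators there are several topologies to choose from. The gap topology, that is, norm convergence of the resolvents, was studied by Booss-Bavnbek--Lesch--Phillips \cite{blp}. Joachim showed that it represents $K$-theory on compact spaces, also for the standard Hilbert module $H_\A$ of a unital $C^*$-algebra $\A$ \cite{j}. For a separable Hilbert space Prokhorova proved that the natural maps between these spaces and the classical ones are homotopy equivalences \cite{p1}\cite{p2}. The proof in \cite{p1} uses that the spectrum of a selfadjoint Fredholm operator is discrete near zero, which fails on Hilbert modules.

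Wahl \cite{w} introduced a weaker topology. It asks for strong continuity of the resolvents, and for norm continuity only of a bump function of the operator supported near zero. Her main theorem says that the resulting spaces $\SF(H_\A)$ and $\F(H_\A)$ represent $K^1$ and $K^0$ on compact spaces if $\A$ is unital. Recently Bourne--Carey--van den Dungen--Rennie showed that a family over a compact space is continuous in this topology precisely if it defines a regular Fredholm operator on the module of sections \cite{bcdr}. These results concern compact families and leave the homotopy type of the spaces open. Wahl's proof needs one normalizing function for the whole family, and no such function exists on a nonempty open subset of $\SF(H)$.

In the first part of this paper (\S\ref{top}, \S\ref{htpy}) we determine the homotopy type. For every countably generated Hilbert module $E$ the identity $SF(E)_{gap}\to\SF(E)$ is a homotopy equivalence. An inverse is $D\mapsto h^{-1}Dh^{-1}$, where $h$ is any positive compact operator with dense range (Theorem \ref{gapwahl}). We then show that $\SF(H_\A)$ and $\F(H_\A)$ represent $K$-theory on all topological spaces if $\A$ is $\sigma$-unital, and on all paracompact spaces if $\A$ is arbitrary. For the gap topology no hypothesis is needed at all (Theorem \ref{classsp}). For the Wahl topology we give a counterexample with a commutative algebra and a locally compact space.

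In the second part (\S\ref{homeo}) we identify the spaces up to homeomorphism. For every unital $\A$ we prove that
$$\SF(H_\A)\cong\varinjlim\,\bigl(U_n(\A)\times H_\A\bigr)\ ,\qquad \F(H_\A)\cong\varinjlim\,\bigl(P_{2n}(\A)\times H_\A\bigr)\ ,$$
where $U_n(\A)$ and $P_n(\A)$ are the spaces of unitaries and of projections in $M_n(\A)$ (Theorem \ref{main}). Thus for $\A=\mathbb C$ Wahl's spaces are the classical spaces $U(\infty)$ and $\mathbb Z\times BU$, up to a Hilbert space factor.

Some of our tools are borrowed. Producing compact resolvents with the inverse of a positive compact operator is an idea going back to Baaj--Julg \cite{bj}; compare also \cite{j}. As in \cite{ni}\cite{p1} we embed the operators in a Lagrangian Grassmannian. The isometries in \S\ref{htpy} are those of Dixmier--Douady \cite{dd}. The back-and-forth argument in \S\ref{homeo} is the one used by Sakai \cite{s} for direct limits of compacta; see \cite{pe} for noncompact stages.

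\section{Uniformly Fredholm sets and the Wahl topology}
\label{top}

Let $\A$ be a $C^*$-algebra and $E$ a Hilbert $\A$-module. We write $B(E)$ for the adjointable and $K(E)$ for the compact operators on $E$. Compact and paracompact spaces are assumed to be Hausdorff.

We call a family $(T_b)$ in $B(E)$ strongly continuous if it is uniformly bounded and $T_bv$, $T_b^*v$ are continuous in $b$ for all $v\in E$. This property passes to sums, to products, to continuous functions of a unitary family, and to inverses if these are uniformly bounded. The product, in either order, of a strongly continuous family and a norm continuous family of compact operators is norm continuous.

It will be convenient to admit $\infty$ as an eigenvalue.

\begin{ddd}
A {\rm relation} is a submodule $D\subset E\oplus E$ such that $\la x,z'\ra=\la z,x'\ra$ for all $(x,z),(x',z')\in D$ and such that both maps $D\to E,~(x,z)\mapsto z\pm ix$ are surjective.
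\end{ddd}

The two maps preserve the inner products. Hence $u_D(z+ix):=z-ix$ defines a unitary, the Cayley transform of $D$. With $Q_D:=\frac 1{2i}(1-u_D)$ we have
\begin{equation}
\label{param}
D=\{(Q_Dv,\,v-iQ_Dv)~|~v\in E\}\ ,
\end{equation}
and $D\mapsto u_D$ is a bijection from the relations onto the unitaries. We identify operators with their graphs. The regular selfadjoint operators are then the relations for which $Q_D$ has dense range, and in this case $Q_D=(D+i)^{-1}$ \cite[Ch.~9, 10]{l}. The relation $0\oplus E$, with Cayley transform $1$, is denoted by $\infty$.

For a continuous function $f$ on the circle $\R\cup\{\infty\}$ we define $f(D)$ by the functional calculus of $u_D$, so that $Q_D$ corresponds to $(\lambda+i)^{-1}$. If $(x_j,z_j)\in D_j$ with $\|x_j\|=1$ and $z_j\to0$, then $u_{D_j}x_j+x_j\to 0$. Approximation by trigonometric polynomials shows that then
\begin{equation}
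\label{approx}
f(D_j)x_j-f(0)x_j\to 0\ .
\end{equation}

As in \cite{w}, fix an even $\phi\in C_c^\infty(\R)$ with support $[-1,1]$ and $\phi'>0$ on $(-1,0)$, and put $\phi_n(\lambda)=\phi(n\lambda)$. A relation $D$ is Fredholm if $\phi_n(D)$ is compact for some $n$. For operators this is the usual notion. Let $RF(E)$ be the set of Fredholm relations and $SF(E)$ the subset of operators. By means of the Cayley transform we regard
$$\UK(E)=\{u\in B(E) \mbox{ unitary}~|~u-1\in K(E)\}$$
as a subset of $RF(E)$. It always carries the norm topology.

A subset $M\subset RF(E)$ has three topologies. The {\it gap topology} is induced by the norm topology on the $u_D$; we write $M_{gap}$. The {\it strong topology} is the weakest one for which $u_D$ is strongly continuous. Let $M_n=\{D\in M~|~\phi_n(D)\in K(E)\}$ carry the weakest topology for which $u_D$ is strongly continuous and $\phi_n(D)$ is norm continuous. The {\it Wahl topology} is that of the inductive limit of the $M_n$. The sets $SF(E)$ and $RF(E)$ with the Wahl topology are denoted by $\SF(E)$ and $\RF(E)$.

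We treat a {\it graded case} in parallel. There the module carries a selfadjoint unitary $\sigma$, and all relations are required to be odd. This means that $(\sigma x,-\sigma z)\in D$ for $(x,z)\in D$, or equivalently that $\sigma u_D\sigma=u_D^*$. Consider $E\oplus E$ with $\sigma=1\oplus(-1)$. The odd elements of $SF(E\oplus E)$ are the operators $\left(\begin{smallmatrix}0&D^*\\ D&0\end{smallmatrix}\right)$ with $D$ in the set $F(E)$ of regular Fredholm operators on $E$. This defines $F(E)_{gap}$ and $\F(E)$. Oddness is a strongly closed condition, so $\F(E)$ is a topological subspace of $\SF(E\oplus E)$, as in \cite{w}. The map $u\mapsto\frac12(1+\sigma u)$ identifies the odd elements of $\UK(E\oplus E)$ with the space $\PK(E)$ of projections on $E\oplus E$ that differ from $1\oplus 0$ by a compact operator.

\begin{ddd}
For $a\in B(E)$ and $r>0$ let $Y(a,r)$ be the set of relations $D$ with
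$$\|x\|\le r\,(\|z\|+\|ax\|)\quad\mbox{for all }(x,z)\in D\ ,$$
and let $Y(a)=\bigcup_r Y(a,r)$. We say that $a$ {\rm controls} a set $Y$ of relations if $Y\subset Y(a,r)$ for some $r$. A set is {\rm uniformly Fredholm} if it is controlled by a compact operator.
\end{ddd}

By \eqref{param} the set $Y(a,r)$ is strongly closed. Note that $a$ fails to control $Y$ if and only if there are $(x_j,z_j)\in D_j\in Y$ with $\|x_j\|=1$, $z_j\to0$ and $ax_j\to0$.

\begin{lem}
\label{control}
\begin{enumerate}
\item If $\|a-a'\|\le\frac1{2r}$, then $Y(a,r)\subset Y(a',2r)$.
\item If $a$ controls $Y$ and $a'\ge c\,a^*a$ for some $c>0$, then $a'$ controls $Y$.
\item If $P\subset K(E)$ is norm compact, then $\bigcup_{k\in P}Y(k,r)$ is uniformly Fredholm.
\item Let $Y$ be uniformly Fredholm and let $h\in B(E)$ be positive with dense range. Then $lh$ controls $Y$ for some $l\in K(E)$. In particular $h$ controls $Y$.
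\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) is the triangle inequality, and (2) follows from $c\|ax\|^2\le\|x\|\,\|a'x\|$. By (1) the set in (3) lies in a finite union of sets $Y(k_j,2r)$, and by (2) this union is controlled by $\sum_j k_j^*k_j$. In (4) the set $K(E)h$ is dense in $K(E)$, since it contains the operators $x\la hy,\cdot\ra$. Now apply (1).
\end{proof}

By (2) a uniformly Fredholm set is controlled by a positive compact operator $k$. In the graded case we may take $k$ even, by passing to $k+\sigma k\sigma$.

\begin{lem}
\label{res}
Let $c,r>0$ and consider the pairs $(a,D)$ with $0\le a\le c$ and $D\in Y(a,r)$. The maps $D\to E,~(x,z)\mapsto z\pm iax$ are bijective. The operators
$$(D\pm ia)^{-1}:z\pm iax\mapsto x$$
are adjoint to each other, and $(D+ia)^{-1}=Q_DT^{-1}$ with $T\in B(E)$ invertible.

Let $a$ vary in the norm topology. Then $(D+ia)^{-1}$ is strongly continuous if $D$ varies in the strong topology, and norm continuous if $D$ varies in the gap topology.
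\end{lem}

\begin{proof}
Let $(x,z)\in D$ with $\|x\|=1$ and put $\delta=\|z+iax\|$. Since $\la x,z\ra$ is selfadjoint, $\|\la x,ax\ra\|\le\delta$. Hence $\|ax\|\le\sqrt{c\delta}$ and $1\le r(\delta+2\sqrt{c\delta})$. So $\|x\|\le C\|z+iax\|$ on $D$, where $C$ depends only on $c$ and $r$.

The operator $T=T_a:=1+i(a-1)Q_D$ maps $z+ix$ to $z+iax$. It is therefore bounded below by a constant depending only on $c$ and $r$. The same argument applies to $a_s=(1-s)a+s$ for $s\in(0,1]$, which is invertible and thus controls $D$. So $(T_{a_s})_{s\in[0,1]}$ is a norm continuous path of operators that are bounded below, and it ends at $1$. The set of $s$ for which $T_{a_s}$ is invertible is open and closed. Hence $T_a$ is invertible, with uniformly bounded inverse. This gives the formula and the continuity. The other sign is treated in the same way, and adjointness follows from $\la x,z'\ra=\la z,x'\ra$.
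\end{proof}

\begin{lem}
\label{bump}
\begin{enumerate}
\item If $Y$ is uniformly Fredholm, then there is $n$ such that $D\mapsto\phi_n(D)$ is a continuous map from $Y$ with the strong topology to $K(E)$.
\item Let $D_0\in Y(k)$ and $n\in\N$. There are $\ve,r>0$ such that every relation $D$ with $\|\phi_n(D)-\phi_n(D_0)\|<\ve$ lies in $Y(k,r)$.
\item Every relation $D$ lies in $Y(\phi_n(D))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k\ge0$ be a compact operator controlling $Y$ and let $R=(D+ik)^{-1}$. Choose $n$ with $2\|R\|\le n$ on $Y$. Choose $g\in C_c(\R)$ with $|g|\le\frac1n$ and $g(\lambda)=\lambda$ for $|\lambda|\le\frac1n$. By \eqref{param} we have $(\phi_n(D)v,\,g(D)\phi_n(D)v)\in D$ for all $v$. Thus $\phi_n(D)=R(g(D)+ik)\phi_n(D)$, that is,
$$\phi_n(D)=i\,(1-Rg(D))^{-1}R\;k\;\phi_n(D)\ .$$
On the right the compact operator $k$ stands between two strongly continuous families.

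(2) Otherwise there are $(x_j,z_j)\in D_j$ with $\|x_j\|=1$, $z_j\to0$, $kx_j\to0$ and $\phi_n(D_j)\to\phi_n(D_0)$ in norm. By \eqref{approx} we get $(\phi(0)-\phi_n(D_0))x_j\to0$. The function $\phi(0)-\phi_n$ on $\R\cup\{\infty\}$ vanishes only at $0$, so the closed ideal it generates contains $\lambda(\lambda+i)^{-1}$. Hence $w_j:=(1-iQ_{D_0})x_j\to0$. But $(x_j-w_j,\,iw_j)\in D_0$ by \eqref{param}. This contradicts $D_0\in Y(k)$.

(3) follows from \eqref{approx} and $\phi(0)>0$.
\end{proof}

\begin{prop}
\label{limit}
Let $M\subset RF(E)$ carry the Wahl topology.
\begin{enumerate}
\item A set $O\subset M$ is open if and only if $O\cap Y$ is strongly open in $Y$ for every uniformly Fredholm set $Y\subset M$.
\item The sets $M\cap Y(k)$ with $k\ge0$ compact form an open covering of $M$. The subspace $M\cap Y(k)$ is the inductive limit of the sets $M\cap Y(k,r)$ with the strong topology.
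\item Every point of $M\cap Y(k)$ has a gap neighbourhood that is controlled by $k$. The identity $M_{gap}\to M$ is continuous.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{bump}(1) a uniformly Fredholm subset with the strong topology maps continuously to some $M_n$. So open sets have strongly open traces on it. Conversely, let $O\subset M\cap Y(k)$ have a strongly open trace on each $M\cap Y(k,r)$. By Lemma \ref{bump}(2) every point of $O\cap M_n$ has a neighbourhood in $M_n$ that lies in some $Y(k,r)$. Hence $O\cap M_n$ is open in $M_n$, and $O$ is open. The sets $Y(k)$ cover $M$ by Lemma \ref{bump}(3). This proves (1) and (2). Assertion (3) follows from Lemma \ref{bump}(2) and (1), since $\phi_n(D)$ is norm continuous in the gap topology.
\end{proof}

Let $M,M'\subset RF(E)$. We call a homotopy $[0,1]\times M\to M'$ {\it tame} if for every uniformly Fredholm $Y\subset M$ its restriction to $[0,1]\times Y$ is continuous in the strong topologies and has uniformly Fredholm image. The product of a quotient map with the identity of a compact space is a quotient map. Therefore tame homotopies are continuous in the Wahl topologies.

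\section{The homotopy type}
\label{htpy}

Let $a\ge0$ and $D\in Y(a)$. We give a meaning to $a^{-1}Da^{-1}$ by setting
$$D^a:=\{(ay,z)~|~(y,az)\in D\}\ .$$
This is a relation. Indeed, $\la ay,z'\ra=\la y,az'\ra=\la az,y'\ra=\la z,ay'\ra$. Furthermore $a^2$ controls $D$. So for $v\in E$ we may put $y=(D\pm ia^2)^{-1}av$ and $z=v\mp iay$, and then $(ay,z)\in D^a$ and $z\pm iay=v$. This also shows that
\begin{equation}
\label{comp}
Q_{D^a}=a\,(D+ia^2)^{-1}a\ .
\end{equation}
(The unitary $1-2ia(D+ia^2)^{-1}a$ is a value of the characteristic function of Liv\v sic.) From \eqref{comp} and Lemma \ref{res} we read off:
\begin{itemize}
\item If $D$ is an operator and $a$ has dense range, then $D^a$ is an operator.
\item If $a$ is compact or $D\in\UK(E)$, then $D^a\in\UK(E)$.
\end{itemize}
Clearly $D^1=D$. In the graded case we always take $a$ even; then $D^a$ is odd.

\begin{lem}
\label{compress}
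Let $Y$ be uniformly Fredholm and let $P$ be a norm compact set of positive operators. Assume that each $a\in P$ either has dense range, or is compact and controls $Y$. Then the map
$$P\times Y\to RF(E),~(a,D)\mapsto D^a$$
has uniformly Fredholm image. It is continuous for the strong topologies and for the gap topologies. If $P\subset K(E)$, then it is continuous from the strong topology on $Y$ to $\UK(E)$.
\end{lem}

\begin{proof}
For each $a\in P$ there is a compact $l$ such that $la$ controls $Y$. In the first case this is Lemma \ref{control}(4), and in the second we take $l=a$. By Lemma \ref{control}(1) and compactness of $P$, finitely many operators $l_j$ and one constant $r$ suffice. With $l=(\sum_j l_j^*l_j)^{1/2}$ we get $Y\subset Y(la,r)$ for all $a\in P$. If $(y,az)\in D\in Y$, then
$$\|ay\|\le\|a\|\,r\,\bigl(\|a\|\,\|z\|+\|l(ay)\|\bigr)\ .$$
Hence $l$ controls the image. In the same way $Y\subset Y(a^2,r')$ with $r'$ independent of $a\in P$. The continuity now follows from \eqref{comp} and Lemma \ref{res}.
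\end{proof}

Let $SK(E)=SF(E)\cap\UK(E)$ be the set of selfadjoint operators with compact resolvents.

\begin{theorem}
\label{gapwahl}
Let $E$ be a countably generated Hilbert module over any $C^*$-algebra. Then the natural maps
$$SK(E)_{gap}\to SF(E)_{gap}\to\SF(E)\qquad\mbox{and}\qquad F(E)_{gap}\to\F(E)$$
are homotopy equivalences. For any positive $h\in K(E)$ with dense range, homotopy inverses are given by $D\mapsto D^h$ (with $h\oplus h$ in place of $h$ for the last map).
\end{theorem}

\begin{proof}
Such an $h$ exists since $E$ is countably generated \cite[Ch.~6]{l}. Put $\Phi_t(D)=D^{1-t+th}$ for $t\in[0,1]$. All operators $1-t+th$ have dense range, so $\Phi_t$ preserves $SF(E)$ and $SK(E)$. By Lemma \ref{compress} and Prop.~\ref{limit} the homotopy $\Phi$ is tame and gap continuous, and $\Phi_1:\SF(E)\to SK(E)_{gap}$ is continuous. On each of the three spaces $\Phi$ joins the identity to $\Phi_1$. The graded case gives the assertion on $F(E)$.
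\end{proof}

The homotopy $\Phi$ commutes with $D\mapsto-D$ and with every linear or antilinear symmetry of $E$ that fixes $h$. For a compact group of symmetries acting continuously on $E$ one finds an invariant $h$ by averaging. Thus the theorem also holds for equivariant operators, and for the Real and Clifford anti-linear selfadjoint operators of \cite{bcdr}.

For a separable Hilbert space the theorem can be combined with \cite[Theorems A and C]{p1}. It follows that the inclusions of the Atiyah--J\"anich space into $\F(H)$ and of the Atiyah--Singer space into $\SF(H)$ are homotopy equivalences.

If $E$ is not countably generated, we let the compact operator depend on the parameter. We write $[B,X]$ for the set of homotopy classes of maps $B\to X$.

\begin{prop}
\label{parac}
Let $E$ be arbitrary and let $B$ be paracompact. Then the natural maps
$$[B,\UK(E)]\to[B,RF(E)_{gap}]\to[B,\RF(E)]$$
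are bijective. The inclusion $\UK(E)\to RF(E)_{gap}$ is a homotopy equivalence. The same holds in the graded case.
\end{prop}

\begin{proof}
Let $D:B\to\RF(E)$ be continuous. By Prop.~\ref{limit}(2) there are a locally finite partition of unity $(\rho_j)$ and compact operators $k_j\ge0$ such that $D(b)\in Y(k_j)$ whenever $\rho_j(b)>0$. Put
$$k(b)=\sum_j\rho_j(b)k_j\ ,\qquad D_t(b)=D(b)^{1-t+tk(b)}\ .$$
Each point of $B$ has a neighbourhood on which the sum is finite and on which $\rho_j\ge c$ for some $j$ and some $c>0$. There $D(b)\in Y(k_j)$, and $k(b)$ lies in a norm compact set $P_0$ of compact operators $k\ge ck_j$. Each of these controls $Y(k_j,r)$ for all $r$, by Lemma \ref{control}(2). So Lemma \ref{compress} applies to $Y(k_j,r)$, both with $P_0$ and with $\{1-t+tk~|~t\in[0,1],~k\in P_0\}$.

By Prop.~\ref{limit}(2) it follows that $D_t$ is a homotopy in $\RF(E)$ and that $D_1:B\to\UK(E)$ is continuous. Hence $[B,\UK(E)]\to[B,\RF(E)]$ is surjective.

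On any subspace of $B$ on which $D$ is gap continuous, the homotopy is gap continuous by Prop.~\ref{limit}(3). If $D(b)\in\UK(E)$, then $D_t(b)\in\UK(E)$ for all $t$. So the same construction on the paracompact space $[0,1]\times B$ proves injectivity. These remarks also show that $[B,\UK(E)]\to[B,RF(E)_{gap}]$ is bijective. Both $\UK(E)$ and $RF(E)_{gap}$ are metrizable and may be taken for $B$, which gives the homotopy equivalence.
\end{proof}

It remains to deform relations into operators. From now on let $H=L^2[0,1]$ and $E=H\otimes E_0$ for a Hilbert module $E_0$. We fix a selfadjoint unitary $J$ on $E_0$, which in the graded case is assumed to be odd. The main examples are $H_\A=H\otimes\A$ with $J=1$, and the graded module $H_\A\oplus H_\A$ with the flip $J$.

Let $V_t$, $t\in[0,1]$, and $W_t$, $t\in(0,1]$, be the isometries of $H$ onto $L^2[\frac t2,1]$ and $L^2[0,\frac t2]$ given by increasing affine changes of the variable. They act on $E$ and are strongly continuous. We have $V_0=1$, and $W_t^*v\to0$ as $t\to0$ for all $v$. For $t>0$ the operator $Z_t=(V_t,W_t):E\oplus E\to E$ is unitary. For relations $D,D'$ and $t>0$ let $D\oplus_tD'$ be the relation with Cayley transform
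$$V_tu_DV_t^*+W_tu_{D'}W_t^*\ ,$$
and let $D\oplus_0D'=D$. The map $(t,D,D')\mapsto D\oplus_tD'$ is continuous in the strong topologies.

\begin{lem}
\label{sum}
If $k$ is compact, then the relations $D\oplus_tD'$ with $t\in[0,1]$, $D\in Y(k,r)$ and $D'\in Y(0,r)$ form a uniformly Fredholm set.
\end{lem}

\begin{proof}
Adding the estimates for the two summands gives $D\oplus_tD'\in Y(kV_t^*,2r)$. Since $kV_t^*$ is norm continuous in $t$, Lemma \ref{control}(3) applies.
\end{proof}

\begin{prop}
\label{dense}
There is a tame homotopy $\Psi:[0,1]\times RF(E)\to RF(E)$ with $\Psi_0={\rm id}$ and $\Psi_t(RF(E))\subset SF(E)$ for $t>0$. The inclusions $\SF(E)\to\RF(E)$ and $SF(E)_{gap}\to RF(E)_{gap}$ are homotopy equivalences. The same holds in the graded case.
\end{prop}

\begin{proof}
For a selfadjoint $\beta\in B(E)$ with $\|\beta\|\le\frac12$ put
$$D[\beta]=\{(x+\beta z,z)~|~(x,z)\in D\}\ .$$
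We have $z=\frac12(1+u_D^{\pm1})(z\pm ix)$ on $D$. So the maps $z\pm ix\mapsto z\pm i(x+\beta z)$ differ from $1$ by operators of norm at most $\frac12$. Hence $D[\beta]$ is a relation, and
$$Q_{D[\beta]}=\bigl(Q_D+\beta(1-iQ_D)\bigr)\bigl(1+i\beta(1-iQ_D)\bigr)^{-1}\ .$$
With the norm topology on $\beta$, it depends continuously on $(\beta,D)$ for the strong and for the gap topology. If $D\in Y(k,r)$, then $D[\beta]\in Y(k,\,1+r+r\|k\|)$. If $D$ and $\beta$ are odd, then so is $D[\beta]$.

Choose orthonormal bases $(e_m)_{m\ge1}$ and $(e_{mn})_{m,n\ge1}$ of $H$. Define compact operators $c,d$ on $H$ by $ce_m=\sum_n4^{-m-n}e_{mn}$ and $de_{mn}=4^{-m-n}e_{mn}$. Then $\gamma=\left(\begin{smallmatrix}0&c^*\\ c&d\end{smallmatrix}\right)$ is selfadjoint and $\|\gamma\|\le\frac12$. If $(\xi,\eta)$ is orthogonal to $\gamma(0\oplus H)$, then $c\xi+d\eta=0$. This means $\eta_{mn}=-\xi_m$ for all $m,n$, which forces $\xi=\eta=0$. So $\gamma(0\oplus H)$ is dense in $H\oplus H$.

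Put $\beta_t=tZ_t(\gamma\otimes J)Z_t^*$ and $\beta_0=0$. This path is norm continuous, because $\gamma$ is compact and $Z_t$ acts only on the factor $H \oplus H$. Define
$$\Psi_t(D)=(D\oplus_t\infty)[\beta_t]\ .$$
By Lemma \ref{sum} this homotopy is tame. For $t>0$ the relation $\Psi_t(D)$ contains $(\beta_tW_tw,W_tw)$ for all $w\in E$. So the range of $Q_{\Psi_t(D)}$ contains the dense set $Z_t(\gamma\otimes J)(0\oplus E)$, and $\Psi_t(D)$ is an operator. It follows that $\Psi_1$ is a homotopy inverse of $\SF(E)\to\RF(E)$.

For the gap topology let $h=h_0\otimes1$, where $h_0\in K(H)$ is positive and injective. We follow the homotopy $D^{1-t+th}$ by $\Psi_t(D^h)$. The first is gap continuous by Lemma \ref{compress} and Prop.~\ref{limit}(3). The second is gap continuous because
$$Q_{D^h\oplus_t\infty}=(V_th)(D+ih^2)^{-1}(V_th)^*$$
and $V_th$ is norm continuous in $t$. The concatenation preserves $SF(E)$ and ends in $SF(E)$.
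\end{proof}

The representable $K$-theory of a space $B$ with coefficients in $\A$ is
$$K^1(B;\A)=[B,\UK(H_\A)]\ ,\qquad K^0(B;\A)=[B,\PK(H_\A)]\ ,$$
with the addition given by direct sums. For compact $B$ these are the groups $K_1(C(B,\A))$ and $K_0(C(B,\A))$.

\begin{theorem}
\label{classsp}
Let $\A$ be a $C^*$-algebra and $B$ a topological space.
\begin{enumerate}
\item There are homotopy equivalences $SF(H_\A)_{gap}\simeq\UK(H_\A)$ and $F(H_\A)_{gap}\simeq\PK(H_\A)$.
\item Assume that $\A$ is $\sigma$-unital or that $B$ is paracompact. Then the identity maps from the gap to the Wahl topology induce bijections on $[B,\,\cdot\,]$. Hence there are natural isomorphisms
$$[B,\SF(H_\A)]\cong K^1(B;\A)\ ,\qquad[B,\F(H_\A)]\cong K^0(B;\A)\ .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{parac} and \ref{dense} give (1), and they give (2) for paracompact $B$. If $\A$ is $\sigma$-unital, then $H_\A$ is countably generated, and (2) follows from (1) and Theorem \ref{gapwahl}. All bijections are induced by inclusions, so they are natural and respect direct sums.
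\end{proof}

For $\sigma$-unital $\A$ the class of a family $D$ in $K^1(B;\A)$ is thus represented by the unitaries $1-2ih(D(b)+ih^2)^{-1}h$, with $h$ as in Theorem \ref{gapwahl}.

The following examples show that the hypotheses of Theorems \ref{gapwahl} and \ref{classsp}(2) cannot be omitted.

\begin{prop}
\label{counter}
\begin{enumerate}
\item Let $\A=c_0(I)$ with $I$ uncountable. There is a locally compact Hausdorff space $B$ such that $[B,SF(H_\A)_{gap}]\to[B,\SF(H_\A)]$ is not surjective.
\item If $E$ is a nonseparable Hilbert space, then $\SF(E)$ is not homotopy equivalent to any metrizable space, in particular not to $SF(E)_{gap}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Prop.~\ref{dense} we may work with relations. In both cases the module $E$ is a direct sum of copies of $H$ indexed by an uncountable set $I$. Let $p_\alpha$ be a projection of rank one in the summand $\alpha$. Let $I^+=I\cup\{*\}$ be the one-point compactification of the discrete set $I$ and put $p_*=0$. On the deleted plank
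$$B=(S^1\times I^+)\setminus\{(-1,*)\}$$
define $D(\zeta,\alpha)$ to be the relation with Cayley transform $1+(\zeta-1)p_\alpha$.

This family is strongly continuous. On $S^1\times\{\alpha\}$, $\alpha\in I$, it is controlled by $p_\alpha$. If $S\subset S^1\setminus\{-1\}$ is compact, then $(1+u_D)^{-1}$ is uniformly bounded on $S\times I^+$, so there the family is controlled by $0$. Hence $D:B\to\RF(E)$ is continuous. By Prop.~\ref{parac} and a comparison of winding numbers, no loop $D(\cdot,\alpha)$, $\alpha\in I$, is null-homotopic. In case (1) there is one winding number for each summand, so no two of these loops are homotopic.

Now let $f$ be a continuous map from $B$ to a metric space. For fixed $\zeta\ne-1$ we have $f(\zeta,\alpha)=f(\zeta,*)$ for all but countably many $\alpha$. Let $\zeta$ run through a countable dense set. We find that, for $\alpha$ outside a countable set, the loops $f(\cdot,\alpha)$ all coincide and extend $f(\cdot,*)$.

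In case (1) it follows that $D$ is not homotopic to a gap continuous map. In case (2) let $g$ be a continuous map from $\RF(E)$ to a metric space and take $f=g\circ D$. Since $D(\cdot,*)$ is constant, $g$ is constant on an essential loop. So $g$ is not a homotopy equivalence.
\end{proof}

\section{The homeomorphism type}
\label{homeo}

In this section $\A\neq 0$ is unital, and $E$ is $H_\A$ or, in the graded case, $H_\A\oplus H_\A$. Let $\kappa$ be the density character of $H_\A$. We call a space {\it admissible} if it is completely metrizable and has weight at most $\kappa$. For separable $\A$ these are the Polish spaces.

A {\it tower} $X_\bullet$ is a sequence $X_1\subset X_2\subset\dots$ of admissible spaces, each a closed subspace of the next. By a map, a homotopy or a closed embedding into $X_\bullet$ we mean a continuous map, a homotopy or a closed embedding into some $X_n$. Accordingly $[B,X_\bullet]=\varinjlim\,[B,X_n]$. We consider two properties of a tower, required for all admissible $B$ and all closed $C\subset B$:
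\begin{itemize}
\item[(N)] Every map $C\to X_\bullet$ extends to a map from a neighbourhood of $C$ into $X_\bullet$.
\item[(U)] Every map $B\to X_\bullet$ that restricts to a closed embedding of $C$ is homotopic relative to $C$ to a closed embedding.
\end{itemize}

\begin{lem}
\label{backforth}
Let $X_\bullet$ and $X'_\bullet$ be towers with {\rm (N)} and {\rm (U)}. Assume that there are bijections $\theta:[B,X_\bullet]\to[B,X'_\bullet]$, natural in the admissible space $B$. Then $\varinjlim X_n$ and $\varinjlim X_n'$ are homeomorphic.
\end{lem}

\begin{proof}
Let $f$ be a map from $B$ into one of the towers and let $e$ be a closed embedding of $C$ that is homotopic to $f|_C$. We claim that $e$ extends to a closed embedding homotopic to $f$. The map $f$ and the homotopy define a map on $(B\times\{0\})\cup(C\times[0,1])$. By (N) it extends to a map $G$ on a neighbourhood $N$ in $B\times[0,1]$. Choose a continuous $\rho:B\to[0,1]$ with $\rho|_C=1$ and $(b,s\rho(b))\in N$ for all $b\in B$, $s\in[0,1]$. Then $b\mapsto G(b,\rho(b))$ extends $e$ and is homotopic to $f$. Now (U) gives the claim.

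We construct increasing sequences $(n_j)$, $(m_j)$ and closed embeddings
$$f_j:X_{n_j}\to X'_{m_j}\ ,\qquad g_j:X'_{m_j}\to X_{n_{j+1}}$$
such that $g_jf_j$ and $f_{j+1}g_j$ are the inclusions, $[f_j]=\theta[{\rm incl}]$ and $[g_j]=\theta^{-1}[{\rm incl}]$. The claim with $C=\emptyset$ gives $f_1$. Given $f_j$, let $g:X'_{m_j}\to X_\bullet$ represent $\theta^{-1}[{\rm incl}]$. By naturality $[gf_j]=\theta^{-1}[f_j]=[{\rm incl}]$. So on the closed set $f_j(X_{n_j})$ the map $g$ is homotopic to the closed embedding $f_j^{-1}$, and the claim gives $g_j$. We obtain $f_{j+1}$ from $g_j$ in the same way. The $f_j$ and the $g_j$ define mutually inverse continuous maps between the limits.
\end{proof}

We now define the towers. Let $(e_m)$ be an orthonormal basis of $H$ and let $p_n$ be the projection onto ${\rm span}(e_1,\dots,e_n)\otimes E_0$. Since $\A$ is unital, the $p_n$ form an approximate unit of $K(E)$. Put
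$$Y_n=Y(p_n,n)\ ,\qquad X_n=Y_n\cap SF(E)\ ,$$
both with the strong topology. By Lemma \ref{control}(1) every uniformly Fredholm set lies in some $Y_n$. So by Prop.~\ref{limit} the limit $\varinjlim X_n$ is $\SF(H_\A)$ or, in the graded case, $\F(H_\A)$.

These spaces are admissible. Indeed, let $(v_m)$ be a sequence generating the module $E$. Then $u\mapsto(uv_m,u^*v_m)_m$ is a closed embedding of the unitaries with the strong topology into $(E\oplus E)^{\N}$. The set $Y_n$ is strongly closed. The set $X_n$ is a $G_\delta$ in $Y_n$, given by the open conditions ${\rm dist}(v_m,(1-u)E)<\frac1j$ for $m,j\in\N$.

Let $G_n\subset Y_n$ be the set of relations $D$ with $Q_D=p_nQ_Dp_n$. On $G_n$ the strong and the gap topology agree. The Cayley transform identifies $G_n$ with $U_n(\A)$ or, in the graded case, with $P_{2n}(\A)$. The inclusions $G_n\subset G_{n+1}$ become $u\mapsto u\oplus1$ and $P\mapsto P\oplus{\rm diag}(1,0)$. The second tower is
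$$X'_n=G_n\times H_\A\ .$$

\begin{lem}
\label{natural}
There are bijections $[B,X_\bullet]\cong[B,X'_\bullet]$, natural in $B$.
\end{lem}

\begin{proof}
Consider the natural maps
$$[B,X_\bullet]\to[B,Y_\bullet]\leftarrow[B,G_\bullet]\leftarrow[B,X'_\bullet]\ .$$
The first is bijective because the homotopy $\Psi$ of Prop.~\ref{dense} is tame. The last is bijective because $H_\A$ is contractible. By Lemma \ref{compress} the homotopy $D\mapsto D^{1-t+tp_n}$ deforms $Y_n$ into $G_n$ within some $Y_m$. By \eqref{comp} it fixes $G_n$ pointwise. Hence the middle map is bijective as well.
\end{proof}

We will use Dugundji's theorem \cite{du}: a continuous map from a closed subset of a metrizable space to a locally convex space has a continuous extension with values in the convex hull of its image.

\begin{lem}
\label{ext}
The towers $X_\bullet$ and $X'_\bullet$ have property {\rm (N)}.
\end{lem}

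\begin{proof}
By functional calculus $G_n$ is a retract of an open subset of a Banach space. So maps $C\to G_n$ extend to a neighbourhood, and (N) holds for $X'_\bullet$.

For $X_\bullet$ we introduce coordinates on $Y(p)$, where $p=p_n$. Let $q=1-p$. For $D\in Y(p)$ the operator $R=(D+ip)^{-1}$ satisfies
\begin{equation}
\label{resid}
R-R^*=-2iRpR^*=-2iR^*pR\ ,
\end{equation}
and $D=\{(Rv,\,v-ipRv)~|~v\in E\}$. Compare the entries of \eqref{resid} with respect to $E=pE\oplus qE$. One finds that its solutions are exactly the operators
\begin{equation}
\label{coord}
R=\begin{pmatrix}\frac1{2i}(1-u)&u\gamma^*\\ \gamma&T-i\gamma\gamma^*\end{pmatrix}
\end{equation}
with $u\in B(pE)$ unitary, $\gamma:pE\to qE$ adjointable and $T\in B(qE)$ selfadjoint.

Conversely, let $R$ be of this form and put $D=\{(Rv,\,v-ipRv)~|~v\in E\}$. By \eqref{resid} we have $\la x,z'\ra=\la z,x'\ra$ on $D$. Substituting $(1+2ipR^*)v$ for $v$ shows that $D$ contains all pairs $(R^*v,\,v+ipR^*v)$. Hence the ranges of $(x,z)\mapsto z\pm ix$ contain those of $1+iqR$ and $1-iqR^*$, respectively. These two operators are triangular with diagonal entries $1$ and $1+\gamma\gamma^*\pm iT$. So they are invertible, and the inverses are bounded in terms of $\|\gamma\|$. Thus $D$ is a relation, it lies in $Y(p,r)$ for $r>\|R\|$, and
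\begin{equation}
\label{back}
Q_D=R(1+iqR)^{-1}\ .
\end{equation}
In the graded case $D$ is odd if and only if $\sigma R\sigma=-R^*$. This means
$$\sigma u\sigma=u^*\ ,\qquad\gamma=-\sigma\gamma\sigma u\ ,\qquad\sigma T\sigma=-T\ .$$

Now let $f:C\to X_n$ be continuous. By Lemma \ref{res} its coordinates $u,\gamma,T$ are strongly continuous, and $u$ is norm continuous since $p$ is compact. Extend $u$ to a map from a neighbourhood $N$ of $C$ to $G_n$. Extend $\gamma$ and $T$ by Dugundji's theorem, applied to the topology of pointwise convergence of operators and their adjoints. The extensions take values in the convex hulls. So they are uniformly bounded, and $T$ remains selfadjoint and, in the graded case, odd. In the graded case we then replace $\gamma$ by $\frac12(\gamma-\sigma\gamma\sigma u)$. This changes nothing on $C$, and it enforces the condition on $\gamma$ because $(\sigma u)^2=1$.

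By \eqref{coord} and \eqref{back} we obtain a continuous extension $\tilde f:N\to Y_m$ for some $m$. Let $t:B\to[0,1]$ be continuous with $t^{-1}(0)=C$. By Prop.~\ref{dense} the map $b\mapsto\Psi_{t(b)}(\tilde f(b))$ extends $f$ and takes values in some $X_{m'}$.
\end{proof}

\begin{lem}
\label{iota}
Every admissible space $B$ has a closed embedding $\iota:B\to H_\A$ with $\|\iota(b)\|\le\frac12$ and $\la e_1\otimes1,\iota(b)\ra=0$ for all $b$.
\end{lem}

\begin{proof}
This is standard. Fix a complete metric. For each $n\ge1$ choose a locally finite partition of unity $(\rho_{nj})_{j\in\kappa}$ whose supports have diameter at most $\frac1n$. Then $\iota_B(b)=\bigl((2^{-n}\rho_{nj}(b))^{1/2}\bigr)_{n,j}$ is a continuous map into the unit sphere of $\ell^2(\N\times\kappa)$. If $\|\iota_B(b)-\iota_B(b')\|^2<2^{1-n}$, then $b$ and $b'$ have distance at most $\frac1n$. Hence $\iota_B$ is a closed embedding. In the same way we get a closed embedding $\iota_0$ of $[0,\infty)$ into the unit sphere of $H$.

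By Toru\'nczyk's theorem \cite{to} an infinite-dimensional Banach space is homeomorphic to the Hilbert space of the same density character. So $B$ has a closed embedding into $H_\A$. Compose it with the bounded closed embedding
$$H_\A\to H_\A\oplus H_\A,~v\mapsto\bigl((1+\|v\|)^{-1}v,\ \iota_0(\|v\|)\otimes1\bigr)\ ,$$
identify $H_\A\oplus H_\A$ with the orthogonal complement of $e_1\otimes1$, and rescale.
\end{proof}

\begin{lem}
\label{univ}
The towers $X_\bullet$ and $X'_\bullet$ have property {\rm (U)}.
\end{lem}

\begin{proof}
Let $f$ map $B$ to the $n$-th stage of one of the towers, and let $f|_C$ be a closed embedding. Fix a metric on this stage and a compatible metric $d$ on $B$ for which $f$ is $1$-Lipschitz. Put $t(b)=\min(1,d(b,C))$, with $t=1$ if $C=\emptyset$. Let $\iota$ be as in Lemma \ref{iota}. We will define a homotopy $(g_s)_{s\in[0,1]}$ in a later stage with $g_0=f$, such that $g(b):=g_{t(b)}(b)$ has the following properties:
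\begin{itemize}
\item[(a)] The point $g(b)$ determines $t(b)$. If $t(b)>0$, it also determines $\iota(b)$.
\item[(b)] Assume that $g(b_j)$ converges and that $t(b_j)\to\tau$. If $\tau>0$, then $\iota(b_j)$ converges. If $\tau=0$, then $f(b_j)$ converges.
\end{itemize}

This suffices. The maps $b\mapsto g_{st(b)}(b)$ form a homotopy relative to $C$ from $f$ to $g$, and $g$ is injective by (a). Let $g(b_j)$ converge, and pass to a subsequence with $t(b_j)\to\tau$. If $\tau>0$, then $b_j$ converges by (b). If $\tau=0$, choose $c_j\in C$ with $d(b_j,c_j)\to0$. By (b) the sequence $f(c_j)$ converges. Hence $c_j$ converges, and so does $b_j$. Thus $g$ is a closed embedding.

For $X'_\bullet$ write $f=(u,\xi)$ with $u$ a unitary on $p_nE=E_0^n$, and put
$$g_s(b)=\bigl(u(b)\oplus e^{isJ},\ V_s\xi(b)+sW_s\iota(b)\bigr)\in G_{n+1}\times H_\A\ ,$$
where the last term is omitted for $s=0$. The first component determines $s$ and $u(b)$. Applying $V_s^*$ and $W_s^*$ to the second gives $\xi(b)$ and $s\iota(b)$. This proves (a) and (b).

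For $X_\bullet$ we record $s$ in the essential spectrum. Let $\mu(D)$ be the supremum of all $\mu$ such that $\psi(D)$ is compact for all $\psi\in C_c(-\mu,\mu)$. By Lemma \ref{bump}(1) there is $\ve>0$ with $\mu(D)>4\ve$ for all $D\in X_n$. With $e=e_1\otimes1$ put
$$S_b=\iota(b)\la e,\cdot\ra+e\la\iota(b),\cdot\ra\in K(H_\A)\ .$$
This operator is selfadjoint, $\|S_b\|\le1$ and $S_be=\iota(b)$. In the graded case we let it act diagonally, so that it commutes with $J$. Define
$$D_{s,b}=\ve(1+s)(2+S_b)J\ ,\qquad g_s(b)=f(b)\oplus_sD_{s,b}\ .$$
The selfadjoint operators $D_{s,b}$ are norm continuous in $(s,b)$ and satisfy $\|D_{s,b}^{-1}\|\le\ve^{-1}$. By Lemma \ref{sum} the homotopy $g_s$ takes values in some $X_m$.

Modulo compact operators $D_{s,b}^2$ equals $4\ve^2(1+s)^2$, and $1\notin K(E)$. Hence
$$\mu(g(b))=2\ve(1+t(b))\le4\ve\quad\mbox{if }t(b)>0\ ,$$
whereas $\mu(g(b))>4\ve$ if $t(b)=0$. So $g(b)$ determines $t=t(b)$. Furthermore
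$$u_{f(b)}=V_t^*u_{g(b)}V_t\ ,\qquad u_{D_{t,b}}=W_t^*u_{g(b)}W_t\quad(t>0)\ .$$
The second formula recovers $D_{t,b}$, hence $S_b$ and $\iota(b)=S_be$. This proves (a).

Let $g(b_j)\to D$ in $X_m$ and $t_j=t(b_j)\to\tau$. If $\tau=0$, the first formula shows that $f(b_j)\to D$ strongly, and $D\in X_n$ since $X_n$ is closed in $X_m$. If $\tau>0$, the second formula shows that the Cayley transforms of the $D_{t_j,b_j}$ and their adjoints converge pointwise. The operators $D_{t_j,b_j}$ are uniformly bounded, so they are given by one continuous function of their Cayley transforms. Hence they converge pointwise, too. In particular $\iota(b_j)=S_{b_j}e$ converges. This proves (b).
\end{proof}

\begin{theorem}
\label{main}
For every unital $C^*$-algebra $\A$ there are homeomorphisms
$$\SF(H_\A)\cong\varinjlim\,\bigl(U_n(\A)\times H_\A\bigr)\ ,\qquad\F(H_\A)\cong\varinjlim\,\bigl(P_{2n}(\A)\times H_\A\bigr)\ .$$
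In particular, for a separable infinite-dimensional Hilbert space $H$,
$$\SF(H)\cong\varinjlim\,\bigl(U(n)\times H\bigr)\ ,\qquad\F(H)\cong\varinjlim\,\bigl({\rm Gr}(\mathbb C^{2n})\times H\bigr)\ ,$$
where ${\rm Gr}(\mathbb C^{2n})$ is the Grassmannian of all subspaces of $\mathbb C^{2n}$.
\end{theorem}

\begin{proof}
By Lemmata \ref{natural}, \ref{ext} and \ref{univ} the towers $X_\bullet$ and $X'_\bullet$ satisfy the assumptions of Lemma \ref{backforth}.
\end{proof}

It follows that $\SF(H)$ contains $\varinjlim U(n)$ as a closed subspace and is therefore not metrizable. So $\SF(H)$ and $SF(H)_{gap}$ are homotopy equivalent but not homeomorphic.

The coordinates in Lemma \ref{ext} rely on the compact projections $p_n$. For a $\sigma$-unital algebra without unit Theorems \ref{gapwahl} and \ref{classsp} give the homotopy type of $\SF(H_\A)$, but we have not determined its homeomorphism type.

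\end{document}
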